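\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\tc}{\mathit{TC}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sd}{\mathrel{\vartriangleright}}
\newcommand{\wk}{\mathrel{\trianglerighteq}}

\title{Strategyproofness and the Top Cycle\\ without Neutrality or Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt and Lederer have shown that a pairwise, Fishburn-strategyproof social choice correspondence (SCC) always returns a dominant set of the majority relation if it is non-imposing, neutral, and homogeneous. We remove neutrality and homogeneity simultaneously. Unless there are exactly four alternatives, a non-imposing pairwise SCC on electorates of a given parity is strategyproof iff it robustly selects dominant sets of a relation that compares each majority margin with a fixed threshold. The exception for four alternatives is necessary. As a consequence, for any number of alternatives, a strategyproof pairwise SCC that can return every set coincides with the top cycle whenever all margins exceed a constant in absolute value. If two voters suffice to obtain every set, it is exactly the top cycle on even electorates.
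\end{abstract}

\section{Introduction}

The theorem of \citet{Gib} and \citet{Sat} needs only one axiom besides strategyproofness, namely non-imposition: every alternative must be able to win. It makes no symmetry assumption, and it does not relate the outcome of an election to that of its multiples. Its conclusion is negative, but attractive strategyproof rules do exist once sets of winners are allowed and compared by means of Fishburn's extension. The best-known example is the top cycle, the smallest set whose members beat all other alternatives by a majority.

\citet{BL} explain the special role of the top cycle among \emph{pairwise} social choice correspondences (SCCs), which depend only on the majority margins. Their first theorem states that a pairwise, non-imposing, neutral, and homogeneous SCC is strategyproof iff it is a robust dominant set rule. Their second theorem replaces non-imposition and neutrality with the requirement that every set can be returned, and then only the top cycle remains. The additional axioms exclude many reasonable rules. Neutrality forbids giving any advantage to a status quo, and homogeneity forbids asking for a lead of a fixed number of votes.

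In this paper, we determine what strategyproofness and non-imposition alone imply for pairwise SCCs. Unless there are four alternatives, every such SCC comes with a threshold for each ordered pair of alternatives, and each winner beats each loser by at least the corresponding threshold. Together with two robustness conditions, this property characterizes strategyproofness. Thus, neutrality and homogeneity serve to fix the thresholds, whereas dominance is already forced by incentives.

We also obtain a quantitative version of the characterization of the top cycle that does without homogeneity. If every set can be returned with at most $n$ voters, the SCC agrees with the top cycle whenever all pairwise comparisons are decided by at least $n$ votes, however large the electorate is. The necessity statements in both theorems of Brandt and Lederer are special cases of our results.

\section{Related Work}

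Strategyproofness with respect to the extension of \citet{Fis} was first studied by \citet{Gar}. \citet{BB} give sufficient conditions for it and apply them to the top cycle. Our robustness conditions are pairwise versions of two such conditions, set-monotonicity \citep[see also][]{Bra} and exclusive independence of chosen alternatives. \citet{BG} use SAT solving to study neutral SCCs that depend only on the majority relation. They show that strategyproofness is incompatible with Pareto-optimality in this class, and they verify for five to seven alternatives that the top cycle is the finest strategyproof Condorcet extension in it.

The closest work is that of \citet{BL}. In addition to their two theorems, they state a variant that omits homogeneity but assumes neutrality and unanimity (their Remark~3). They also observe that robust dominant set rules based on supermajority or shifted majority relations are strategyproof (their Remark~10). Our main theorem is a converse to this observation, in which the relation is derived from the SCC.

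Our proof takes three ideas from their paper: the use of voters with inverse preferences to obtain local consequences of strategyproofness (Lemma~\ref{lem:step}), a stability property that forces alternatives into the choice set (Lemma~\ref{lem:stab}), and the normalization of margins along a Hamiltonian cycle (Lemma~\ref{lem:ladder}). The remainder of their proof relies on strong Condorcet-consistency and exact majority ties. Neither is available here, and we argue differently from that point on.

\section{Preliminaries}

Let $A$ be a set of $m\ge 2$ alternatives. A \emph{profile} $R$ assigns a strict ranking $\succ_i$ of $A$ to each voter $i$ in a finite, non-empty subset of $\mathbb N$. The \emph{margin} $g_R(x,y)$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. A non-empty set $X$ is \emph{dominant} if $g_R(x,y)>0$ for all $x\in X$ and $y\notin X$. The \emph{top cycle} $\tc(R)$ is the smallest dominant set.

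All margins have the parity of the number of voters. Consequently, neither pairwiseness nor strategyproofness relates even electorates to odd ones, and the two cases must be treated separately. Throughout, $\D$ denotes either the set of all profiles with an even number of voters or the set of all profiles with an odd number of voters.

\subsubsection*{Social Choice Correspondences}

An \emph{SCC on $\D$} is a function $f\colon\D\to 2^A\setminus\{\emptyset\}$. It is \emph{pairwise} if $f(R)$ depends only on $g_R$. It is \emph{non-imposing} if its range contains every singleton, and \emph{set non-imposing} if its range contains every non-empty set. It is \emph{unanimous} if it returns $\{x\}$ whenever all voters rank $x$ first, and \emph{neutral} if it commutes with permutations of $A$. An SCC defined on all profiles is \emph{homogeneous} if $f(kR)=f(R)$, where $kR$ consists of $k\ge1$ copies of $R$.

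\subsubsection*{Fishburn's Extension and Strategyproofness}

Voter $i$ prefers a set $Y$ to a different set $X$ if he ranks all of $Y\setminus X$ above all of $X$, and all of $Y$ above all of $X\setminus Y$. An SCC is \emph{strategyproof} if no voter can obtain a set he prefers by changing his reported ranking.

\section{Results}

A \emph{threshold function} assigns to each ordered pair of distinct alternatives an integer $\theta(x,y)$, of the same parity as the margins in $\D$, such that $\theta(x,y)+\theta(y,x)\ge2$. Given a profile $R$, we write
\[
x\sd y \quad\text{iff}\quad g_R(x,y)\ge\theta(x,y).
\]
This relation is asymmetric. A non-empty set $X$ is \emph{$\theta$-dominant} if $x\sd y$ for all $x\in X$ and $y\notin X$. By asymmetry, the $\theta$-dominant sets of a profile are nested.

We call $f$ a \emph{threshold rule} if there is a threshold function $\theta$ such that $f(R)$ is $\theta$-dominant for every $R\in\D$. A threshold rule is \emph{robust} if it satisfies the following conditions for all $R,R'\in\D$.
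\begin{itemize}
\item[(R1)] If $g_{R'}(x,y)=g_R(x,y)$ for all $x,y\in f(R)$, and $g_{R'}(x,y)\ge g_R(x,y)$ for all $x\in f(R)$ and $y\notin f(R)$, then $f(R')=f(R)$.
\item[(R2)] If $R'$ arises from $R$ by one voter changing only comparisons between members of $f(R)$, then $f(R')\subseteq f(R)$.
\end{itemize}
For example, the smallest $\theta$-dominant set is a robust threshold rule. So is the SCC that returns $\{x\}$ if all margins of $x$ are positive and their sum is at least $100$, and returns $A$ if there is no such $x$.

\begin{theorem}\label{thm:main}
Let $m\neq4$, and let $f$ be a pairwise and non-imposing SCC on $\D$. Then $f$ is strategyproof iff it is a robust threshold rule.

For $m=4$, the same holds provided that no single voter can change the outcome from one singleton to another.
\end{theorem}

The difficult part is to show that choice sets are $\theta$-dominant, where $\theta(x,y)$ is the smallest margin over $y$ with which $x$ is ever the unique winner. We first transform a counterexample into a \emph{ladder}, a transitive tournament with large margins in which the edge between the first and last alternatives is reversed. We then show that the first omitted alternative of a ladder of length at least five can be neither the third nor a later one. The main tool is a commutation argument: if two modifications are harmless separately but change the outcome together, then two specific alternatives must drop out at once. This contradicts either the minimality of the counterexample or a stability property of choice sets.

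Under unanimity, the thresholds are those of majority rule up to the treatment of ties.

\begin{corollary}\label{cor}
Let $m\ne4$, and let $f$ be a pairwise, strategyproof, and unanimous SCC on $\D$. Then $g_R(x,y)\ge0$ for all $x\in f(R)$ and $y\notin f(R)$. In particular, $\tc(R)\subseteq f(R)$ if $R$ has no majority ties.
\end{corollary}

Our second theorem concerns set non-imposition and holds for every number of alternatives.

\begin{theorem}\label{thm:tc}
Let $f$ be a pairwise and strategyproof SCC on $\D$ that returns every non-empty set for some profile with at most $n$ voters. Then, for all $R\in\D$,
\begin{itemize}
\item[(a)] $g_R(x,y)\ge4-n$ for all $x\in f(R)$ and $y\notin f(R)$, and
\item[(b)] $f(R)\subseteq X$ for every non-empty $X$ such that $g_R(x,y)\ge n$ for all $x\in X$ and $y\notin X$.
\end{itemize}
Hence, $f(R)=\tc(R)$ whenever $|g_R(x,y)|\ge n$ for all $x\ne y$. If $\D$ consists of the even electorates and $n=2$, then $f=\tc$.
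\end{theorem}

Every set non-imposing SCC meets the range condition for some $n$. The top cycle meets it for $n=2$, since two voters can rank a given set first and order it inversely. On even electorates, the top cycle is therefore the only strategyproof pairwise SCC that is set non-imposing for each electorate.

We end with some remarks on the scope of these results.

\begin{remark}[The theorems of Brandt and Lederer]
Let $f$ be defined on all profiles and be pairwise, strategyproof, non-imposing, and homogeneous. Then $f$ is non-imposing on even electorates. It is also unanimous, because a unanimous winner has arbitrarily large margins in multiples of the profile (see Lemma~\ref{lem:stab}). Thus, $\theta\le2$ on even electorates. Both neutrality and set non-imposition imply $\theta(x,y)+\theta(y,x)\ge4$, the former by symmetry and parity and the latter by Lemma~\ref{lem:stab}. In either case, $\theta\equiv2$, so $f$ returns dominant sets for every $m$ (Lemmas~\ref{lem:dom} and~\ref{lem:four}).

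If $f(R)$ is dominant in $R'$, then Lemma~\ref{lem:ties}, applied to $2R$ and a large even multiple of $R'$, gives $f(R')\subseteq f(R)$. This is robustness in the sense of \citet{BL}. Under set non-imposition, Theorem~\ref{thm:tc}(b) also gives $f(R)=f(2nR)\subseteq\tc(R)$, and hence $f=\tc$.
\end{remark}

\begin{remark}[Four alternatives]
For $m=4$, the uncovered set is strategyproof on odd electorates \citep[Remark~2]{BL}. Adding a fictitious voter with a fixed ranking yields an example for even electorates. These SCCs omit an alternative from strongly connected tournaments with arbitrarily large margins, so they are not threshold rules. We do not classify all exceptions for $m=4$, but they agree with this one when all margins are large in absolute value. Indeed, a non-dominant choice set omits only one alternative (Lemma~\ref{lem:small}), this alternative beats only one other (Lemma~\ref{lem:second}), and the chosen alternatives form a cycle (Lemma~\ref{lem:stab}). The choice set is then the uncovered set.
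\end{remark}

\begin{remark}[Independence of the axioms]
Let $m\ge3$. The SCC that returns all top-ranked alternatives shows that pairwiseness is needed in Theorem~\ref{thm:main}. For non-imposition, consider the SCC that omits only the alternative with the lowest Borda score, breaking ties in a fixed order. A voter prefers $A\setminus\{y\}$ to $A\setminus\{x\}$ only if he ranks $x$ first and $y$ last, and then he cannot improve the score of $x$ relative to $y$. This SCC is therefore strategyproof, and it is pairwise and homogeneous. It is not a threshold rule, since a Borda loser can beat another alternative by an arbitrarily large margin.
\end{remark}

\appendix
\section{Omitted Proofs}

Until Section~\ref{app:main}, $f$ denotes a pairwise, non-imposing, and strategyproof SCC on $\D$. We first derive local consequences of strategyproofness, then reduce counterexamples to ladders, and finally rule out ladders.

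\subsection{Notation}

A \emph{state} is a skew-symmetric integer matrix on $A$ whose off-diagonal entries have the parity prescribed by $\D$. Every state is the margin matrix of a profile in $\D$ \citep{Deb}, so we regard $f$ as a function on states. When the state is clear, we simply write $f$ for its choice set.

A \emph{step} $a\uparrow b$ increases the margin of $a$ over $b$ by $2$; we say that it \emph{lowers} $b$. To \emph{raise $a$ against $b$} is to repeat this step. A \emph{push} of $b$ decreases all margins of $b$ by $2$.

\subsection{Implications of Strategyproofness}

\begin{lemma}\label{lem:step}
Let $X$ and $Y$ be the choice sets before and after a step $a\uparrow b$.
\begin{itemize}
\item[(i)] If $a,b\notin X$, then $Y=X$.
\item[(ii)] If $a,b\in X$, then $Y=X$, or $a\in Y$ and $b\notin Y$.
\item[(iii)] If $a\in X$ and $b\notin X$, then $Y=X$, or $a\notin Y$, $b\in Y$, and $X\cap Y\ne\emptyset$.
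\end{itemize}
Moreover, pushing an unchosen alternative does not change the choice set.
\end{lemma}

\begin{proof}
Adding two voters with inverse rankings does not change the state, so any desired ranking may be assumed to be present. Suppose that $Y\ne X$. A voter who ranks the blocks $Y\setminus X$, $X\cap Y$, $X\setminus Y$ in this order, with the remaining alternatives anywhere, prefers $Y$ to $X$. Hence, no such ranking has $b$ directly above $a$. This is only possible if $a,b\in X\cup Y$ and either $a$ is in an earlier block than $b$, or $b$ is in the first block, $a$ is in the third, and the second is non-empty. Claims (i)--(iii) follow.

A push of $b\notin X$ can be carried out by a voter who ranks $b$ first, followed by the rest of $A\setminus X$, then $X\cap Y$, and then $X\setminus Y$. He would gain from any resulting set $Y\ne X$.
\end{proof}

We call the second possibility in (iii) an \emph{exchange}. No exchange can occur when $X$ is a singleton. Hence,
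\begin{equation}\label{eq:single}
f(g)=\{x\}\text{ and }g'(x,y)\ge g(x,y)\text{ for all }y\quad\Longrightarrow\quad f(g')=\{x\}.
\end{equation}
If $f(g)=\{x\}$ and $f(g')=\{y\}$ with $x\neq y$, then $g(x,y)+g'(y,x)\ge2$. Otherwise, this even number is at most $0$, and some state satisfies the premise of \eqref{eq:single} for both $x$ and $y$. By non-imposition,
\[
\theta(x,y)=\min\{g(x,y)\colon f(g)=\{x\}\}
\]
is therefore a well-defined threshold function. By definition, $f=\{x\}$ implies $x\sd y$ for all $y\ne x$.

Fix a minimizing state for each pair. Let $C$ be a positive integer, of the same parity as the margins, that bounds the absolute values of all entries of these states. We use the following notation.
\begin{itemize}
\item $x\wk y$ means that $y\sd x$ does not hold. If $x\wk y$ and $y\wk x$, the pair is \emph{tied}.
\item $x\gg y$ means that $g(x,y)\ge C$, which implies $x\sd y$. For sets, $\gg$ is understood elementwise.
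\item $x$ \emph{overwhelms} a set $Z$ if $x\sd z$ for all $z\in Z$, and $x\gg z$ for all but at most one $z\in Z$.
\item The \emph{slack} of $x$ over $y$ is the even number $g(x,y)+\theta(y,x)$. It is positive iff $x\wk y$.
\end{itemize}

\begin{lemma}\label{lem:stab}
If $x$ overwhelms $f(g)\setminus\{x\}$, then $f(g)=\{x\}$.
\end{lemma}

\begin{proof}
Push the unchosen alternatives other than $x$ until $x$ overwhelms $A\setminus\{x\}$. Then apply \eqref{eq:single} to the minimizing state for $(x,y)$, where $y$ is the alternative for which $x\gg y$ fails, or any $y\neq x$ if there is none.
\end{proof}

We say that $v$ is \emph{held by $x$} if $v\wk x$ and $x$ overwhelms $A\setminus\{v,x\}$. A held alternative is chosen: otherwise, Lemma~\ref{lem:stab} gives $f=\{x\}$, which contradicts $v\wk x$. We will frequently use two consequences of this fact and Lemma~\ref{lem:step}.
\begin{itemize}
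\item Raising a chosen alternative against one that remains held has no effect on $f$.
\item Raising an alternative that remains held against an unchosen one has no effect on $f$.
\end{itemize}

\begin{lemma}\label{lem:second}
Let $S\gg A\setminus S$, and let $e,v\in S$ be distinct, where $u\wk v$ for some $u\neq v$. If $Z=(f\cap S)\setminus\{e,v\}$ is linearly ordered by $\gg$ and $e$ overwhelms $Z$, then $e\in f$.
\end{lemma}

\begin{proof}
Suppose that $e\notin f$. Lemma~\ref{lem:stab}, applied to $e$, shows that $v\in f$. Applied to $v$, it shows that $Z\ne\emptyset$. Let $y$ be the first element of $Z$. Push the unchosen alternatives other than $e$ until $e$ overwhelms $A\setminus\{e,v\}$, and then raise $y$ against $v$ until $y\gg v$. At a first change of the choice set, $v$ would leave and $y$ would stay, whereas Lemma~\ref{lem:stab} would give $f=\{e\}$. Hence, nothing changes. But now $y$ overwhelms $f\setminus\{y\}$, which contradicts $v\in f$.
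\end{proof}

The next lemma is the commutation argument.

\begin{lemma}\label{lem:grid}
Consider two sequences of steps between members of $f(g)$. Suppose that each sequence, started at $g$, leaves the choice set unchanged throughout, but that performing both changes it. Then there are non-empty initial segments of the two sequences such that, after performing both segments, the alternatives lowered in their last steps are both unchosen.
\end{lemma}

\begin{proof}
Take initial segments of minimal total length that together change the choice set. Both are non-empty, and omitting the last step of either one yields the choice set $f(g)$. Apply Lemma~\ref{lem:step}(ii) to each of these two steps.
\end{proof}

\subsection{Reduction to Ladders}

A state is \emph{defective on $S$} if $S\gg A\setminus S$ and there are $w\in S\setminus f$ and $y\in S\cap f$ with $w\wk y$. It is equivalent to require a $\wk$-path in $S$ from an unchosen alternative to a chosen one. Our goal is to show that no state is defective on $A$. By Lemma~\ref{lem:stab}, a defective state has $|f\cap S|\ge2$.

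For $M\ge C$, a state is an \emph{$M$-ladder} $(a_1,\dots,a_k)$ on $S=\{a_1,\dots,a_k\}$, with $k\geq 3$, if $S\gg A\setminus S$, $g(a_k,a_1)\ge M$, and $g(a_i,a_j)\ge M$ for all $i<j$ with $(i,j)\ne(1,k)$. In a ladder, $a_k$ is held by $a_1$, and $a_1$ is held by $a_2$. Lemma~\ref{lem:second} with $(e,v)=(a_2,a_1)$ shows that $a_2$ is chosen as well. Thus,
\begin{equation}\label{eq:ladder}
a_1,a_2,a_k\in f\quad\text{in every ladder.}
\end{equation}

\begin{lemma}\label{lem:ladder}
Let $g$ be defective on $S$. Suppose that every state that is defective on $S$ and agrees with $g$ outside $S\times S$ omits exactly one member of $S$. Then, for every $M\ge C$, one of these states is an $M$-ladder.
\end{lemma}

\begin{proof}
\textbf{Step 1: Strong connectivity.}
The strongly connected components of $\wk$ on $S$ are linearly ordered by $\sd$. Among the defective states in question, choose one with the fewest components and, subject to this, with the smallest sum of margins from higher to lower components. This sum is bounded below because of the thresholds. Let $w$ be the omitted alternative, and suppose that there are at least two components.

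Consider a step $a\uparrow c$, where $c$ is in a higher component than $a$ and there is a path from $c$ to $a$ that avoids the direct edge. Such a step preserves all reachabilities, and it either merges components or decreases the sum. It therefore suffices to find such a step that preserves defectiveness.

First suppose that $S\setminus\{w\}$ meets several components. Choose $c$ and $a$ in $S\setminus\{w\}$ from the highest and the lowest of them. By Lemma~\ref{lem:stab}, $f\cap S\ne\{a,c\}$. So $S\setminus\{w\}$ has a third member, which provides the required path. After the step, either $f$ is unchanged, or $c$ is unchosen and reaches the chosen alternative $a$.

Otherwise, the components are $\{w\}$ and $S\setminus\{w\}$, in this order. Take $c=w$ and any $a\in S\setminus\{w\}$. The path exists because $|S|\ge3$. If $f$ changes, there is an exchange. The new choice set intersects the old one, so it is not $\{w\}$. By Lemma~\ref{lem:stab}, it contains a member of $S\setminus\{w\}$, which is reachable from the unchosen alternative $a$.

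Both cases contradict minimality, so $S$ is strongly connected.

\medskip\noindent\textbf{Step 2: Normalizing the margins.}
A strongly connected complete relation has a Hamiltonian cycle \citep[see][Lemma~2]{BL}. Write it as $a_1\wk a_2\wk\cdots\wk a_k\wk a_1$, with indices modulo $k$. Call $a_i$ \emph{complete} if its margin is at least $M$ over all of $S\setminus\{a_{i-1},a_i\}$. A step $a_i\uparrow b$ with $a_i\in f$ and $b\in S\setminus\{a_{i-1},a_i\}$ preserves the cycle. By Lemma~\ref{lem:step}, it leaves both a chosen and an unchosen alternative in $S$, so it preserves defectiveness.

At least one of $a_1$ and $a_2$ is always chosen, and steps towards completing one of them do not affect the margins relevant to the other. We can thus make one of them complete. If $a_{i+1}$ is complete, then $a_i$ is held and can be made complete in turn. Continue backwards around the cycle, ending with a full round $a_k,a_{k-1},\dots,a_1$. The result is an $M$-ladder.
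\end{proof}

\begin{lemma}\label{lem:small}
No state is defective on a set of at most three alternatives. A state that is defective on a set of four alternatives omits exactly one of them.
\end{lemma}

\begin{proof}
Since $|f\cap S|\ge2$, we have $|S|\ge3$. If $|S|=3$, Lemma~\ref{lem:ladder} applies and contradicts \eqref{eq:ladder}. If $|S|=4$ and two members are omitted, one of them, say $e$, is not needed to witness the defect. Pushing $e$ sufficiently often yields a state that is defective on $S\setminus\{e\}$.
\end{proof}

For larger sets, we will push members of $S$ and must not lose $S\gg A\setminus S$ in doing so. We arrange this by passing to a limit. Call $S$ \emph{critical} if there is a sequence $(g^n)$ of states that are defective on $S$, agree on $S\times S$, and satisfy $g^n(x,y)\to\infty$ for all $x\in S$ and $y\notin S$. There are only countably many skew-symmetric matrices $d$ with even entries. By a diagonal argument, we may therefore assume that $f(g^n+d)$ is eventually constant for each $d$.

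Fix such a sequence for each critical set. An \emph{$S$-state} is a sequence $(g^n+d)_n$, and its choice set is the eventual value of $f$. Steps and pushes turn $S$-states into $S$-states, and $S\gg A\setminus S$ always holds eventually. All lemmas above remain valid for $S$-states: Lemma~\ref{lem:ladder} has the same proof, and the others concern only finitely many states at a time.

We call a critical set $S$ \emph{tight} if every $S$-state that is defective on $S$ omits exactly one member of $S$. If $S$ is not tight, take an $S$-state showing this and an omitted alternative $e$ that is not needed to witness the defect. Pushing $e$ a total of $n$ times in the $n$th state shows that
\begin{equation}\label{eq:descent}
S\setminus\{e\}\text{ is critical.}
\end{equation}

\subsection{Ruling Out Ladders}

In Lemmas~\ref{lem:triangle} to~\ref{lem:five}, $S$ is critical and all states are $S$-states. A \emph{triangle} is a triple with $x_1\gg x_2\gg x_3\gg x_1$.

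\begin{lemma}\label{lem:triangle}
Let $S$ be tight or $|S|=5$. Let $T\subseteq S$ be a triangle, and let $e,w\in S\setminus T$ be distinct, with $T\gg S\setminus(T\cup\{w\})$ and $e\gg S\setminus(T\cup\{e\})$. Suppose that the slacks of $w$ over the members of $T$ are not all equal and that at least one is positive. If $w\notin f$, then $e\notin f$.
\end{lemma}

\begin{proof}
Suppose that $w\notin f$ and $e\in f$. Push $w$, if necessary, until some but not all of the three slacks are positive. We can then name the triangle $x_1\gg x_2\gg x_3\gg x_1$ so that $w\wk x_1$ and $x_3\sd w$. Since $x_2$ is held by $x_3$, we can raise $x_2$ against $w$ until $x_2\gg w$ without effect. Now $x_1$ is held by $x_2$. Also, $x_3\in f$, since otherwise Lemma~\ref{lem:stab} gives $f=\{x_1\}$.

Raise $e$ against $x_1$ until $e\gg x_1$, and then against $x_2$ until $e\gg x_2$. Call the resulting state $h$. The choice set has not changed, because $x_1$ is held in the first phase and $x_2$ in the second. The same would be true had we stopped the first phase earlier. Hence, starting at $h$, raising $x_1$ against $e$ back to its original margin has no effect at any time. In $h$, the alternative $x_3$ is held by $e$. So raising $x_1$ against $x_3$ until $x_1\gg x_3$ has no effect either.

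After both sequences, $w$ is held by $x_1$ and therefore chosen. Lemma~\ref{lem:grid} yields a state in which $e,x_3\notin f$. If $|S|=5$, this contradicts Lemma~\ref{lem:second} with $v=x_1$, because $e\gg x_2\gg w$ and $e\gg w$. If $S$ is tight, note that $f\cap S\not\subseteq\{x_1\}$ by Lemma~\ref{lem:stab} and $w\wk x_1$. Thus, $e\gg y$ for some $y\in f\cap S$. The state is defective and omits two members of $S$, a contradiction.
\end{proof}

From now on, let $M=10C$.

\begin{lemma}\label{lem:third}
Let $|S|=5$, or let $S$ be tight with $|S|\ge6$. Then $a_3$ is chosen in every $M$-ladder $(a_1,\dots,a_k)$ on $S$.
\end{lemma}

\begin{proof}
Suppose that $a_3\notin f$, and let $B=\{a_6,\dots,a_k\}$, which may be empty.

\medskip\noindent\textbf{Step 1: A standard configuration.}
We construct a state, and a naming $p,q,w,y,z$ of $a_1,\dots,a_5$, such that $w\notin f$ and $q,y\in f$, and such that the following relations hold with margins of at least $M$:
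\[
p\gg\{q,w\},\quad q\gg\{w,y,z\},\quad w\gg\{y,z\},\quad y\gg\{z,p\},\quad z\gg p,\quad \{q,w,y,z\}\gg B.
\]
The alternative $a_5$ is chosen, by \eqref{eq:ladder} or by tightness. If $a_4$ is chosen too, raise $a_4$ and $a_5$ against $a_1$ as far as necessary. This has no effect because $a_1$ is held by $a_2$. Set $(p,q,w,y,z)=(a_1,\dots,a_5)$.

If $a_4$ is unchosen, then $k=5$ and $f\cap S=\{a_1,a_2,a_5\}$. Raise $a_5$ against $a_2$ to a margin of at least $M$. By Lemma~\ref{lem:stab}, the choice set must change, so $a_2$ leaves. It stays out because $a_5$ is held by $a_1$. Set $(p,q,w,y,z)=(a_5,a_1,a_2,a_3,a_4)$. Lemma~\ref{lem:second} with $(e,v)=(y,q)$ gives $y\in f$. Moreover, $q\in f$, since otherwise Lemma~\ref{lem:stab} gives $f=\{y\}$ although $w\gg y$.

\medskip\noindent\textbf{Step 2: Creating a triangle.}
Raise $y$ against $q$ until the choice set changes. This happens at the latest when $y\gg q$, because $w$ is then held by $y$. At this moment, $q$ leaves and $y$ stays. By Lemma~\ref{lem:second} with $(e,v)=(q,p)$, we no longer have $q\gg y$. Push $q$ until $g(y,q)\ge3C$. This lowers the margins of $q$ by at most $4C$, so those over $w$, $z$, and $B$ remain at least $6C$. Now $q\gg w\gg y\gg q$ is a triangle, $q\notin f$, $y\in f$, and $w$ is held by $y$.

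\medskip\noindent\textbf{Step 3: The case $k\ge6$.}
The cycle $(a_1,\dots,a_k)$ is intact, so tightness implies that only $q$ is omitted from $S$. Raise $w$ against $p$ until the choice set changes. This happens at the latest when $w\gg p$, because $q$ is then held by $w$. Now $p\notin f$, and $z\in f$ by tightness. Since $y\gg p\gg q$, this contradicts Lemma~\ref{lem:triangle} for the triangle $\{q,w,y\}$, with $z$ and $p$ in the roles of $e$ and $w$.

\medskip\noindent\textbf{Step 4: The case $k=5$.}
We use the following observation.
\begin{quote}
$(\ast)$ Let $S=T\cup\{b,t\}$, where $T$ is a triangle and $T\gg b\gg t$. If $t\gg u$ and $t\gg u'$ for two members $u,u'$ of $T$ over which $t$ has different slacks, then $t\in f$.
\end{quote}
Indeed, if $t\notin f$, then $b\notin f$ by Lemma~\ref{lem:triangle}. This contradicts Lemma~\ref{lem:second} with $e=t$ and $v$ the third member of $T$.

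Next, we reach a state with $S=T\cup\{b,t\}$ and $t\gg T\gg b\gg t$ in which a member $\ell$ of the triangle $T$ is unchosen.

If $z\in f$ after Step~2, raise $z$ against $w$ until $z\gg w$. This has no effect because $w$ is held by $y$. Take $t=y$, $b=w$, $T=\{p,q,z\}$, and $\ell=q$.

If $z\notin f$, then $p\in f$ by Lemma~\ref{lem:stab} applied to $w$, so $f\cap S=\{p,w,y\}$. Push $q$ once, if necessary, to make the slacks of $p$ over $q$ and $w$ different. Raise $p$ against $y$ until $p\gg y$. By Lemma~\ref{lem:stab}, the choice set must change, so $y$ leaves. By $(\ast)$, $p$ is chosen throughout. Hence, there is no exchange and $y$ stays out. Take $t=p$, $b=z$, $T=\{q,w,y\}$, and $\ell=y$.

In either case, write the triangle as $\ell\gg s\gg r\gg\ell$. The margins of $\ell$ over $s$ and $b$ are at least $3C\ge C+2$. So we can push $\ell$ once, if necessary, to make the slacks of $t$ over $\ell$ and $r$ different without losing any of these relations. Lemma~\ref{lem:second} with $(e,v)=(s,t)$ gives $s\in f$. Raise $s$ against $t$ until $s\gg t$. By $(\ast)$, $t$ is chosen throughout, so the choice set does not change. But $\ell$ is now held by $s$, a contradiction.
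\end{proof}

\begin{lemma}\label{lem:tight}
No critical set with at least five members is tight.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a set. By Lemma~\ref{lem:ladder}, some $M$-ladder $(a_1,\dots,a_k)$ on $S$ omits a member $w=a_{d+1}$. Choose one with $d$ minimal. By \eqref{eq:ladder} and Lemma~\ref{lem:third}, $3\le d\le k-2$. Let $y=a_{d+2}$ and $z=a_k$, which may coincide. All members of $S$ except $w$ are chosen.

\medskip\noindent\textbf{Step 1: Moving $a_1$ behind $a_d$.}
Perform the following operations in order.
\begin{enumerate}
\item Raise $a_3,\dots,a_d$ against $a_1$ to margins of at least $M$. This has no effect because $a_1$ is held by $a_2$. Call the resulting state $h$. For the rest of this step, $a_2$ is held by $a_3$.
\item Raise $z$ against $a_2$ until $g(z,a_2)\ge g(z,a_1)+2M+2$. This has no effect.
\item Raise $a_1$ against $z$ to a margin of at least $M$. If $z$ leaves on the way, reach this margin by pushing $z$ instead. In both cases, $a_1$ is still chosen and $g(z,a_2)\ge M$.
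\item Raise $a_2$ against $a_1$ to a margin of at least $M$.
\end{enumerate}
The result is an $M$-ladder $(a_2,\dots,a_d,a_1,a_{d+1},\dots,a_k)$. If $a_1$ had left during operation~4, it would have stayed out because $a_2$ is held, contrary to the minimality of $d$. So operation~4 has no effect. By \eqref{eq:ladder}, $z$ is chosen at the end, and hence it did not leave during operation~3. Thus, none of the operations changes the choice set, and no push occurs.

\medskip\noindent\textbf{Step 2: Two harmless sequences.}
Both sequences start at $h$. The first begins with operations~2 and~3. Write $(b_1,\dots,b_d)=(a_2,\dots,a_d,a_1)$. Then, for $i=1,\dots,d-1$ in turn, raise $y$ and $b_{i+2},\dots,b_d$ against $b_i$ as far as necessary to obtain $\{y,b_{i+2},\dots,b_d\}\gg b_i$. During round $i$, the alternative $b_i$ is held by $b_{i+1}$. Hence, the first sequence has no effect. It never lowers $a_1$.

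The second sequence raises $y$ against $a_1$ so often that $y\gg a_1$ holds after both sequences. On its own it has no effect, because $a_1$ is held by $a_2$ in $h$.

After both sequences, $w$ is held by $y$. By Lemma~\ref{lem:grid}, some intermediate state omits $a_1$ and another member of $S$. This state contains the cycle $(a_1,\dots,a_k)$ if operation~3 has not begun, and the cycle $(a_2,\dots,a_d,a_1,a_{d+1},\dots,a_k)$ otherwise. As $f\cap S\neq\emptyset$ by Lemma~\ref{lem:stab}, it is defective, which contradicts tightness.
\end{proof}

\begin{lemma}\label{lem:five}
No critical set has exactly five members.
\end{lemma}

\begin{proof}
Such a set $S$ is not tight by Lemma~\ref{lem:tight}. Pushing a suitable omitted alternative $e$ thus yields an $S$-state that is defective on $S'=S\setminus\{e\}$. By Lemmas~\ref{lem:ladder} and~\ref{lem:small}, we obtain a defective ladder $(a_1,a_2,a_3,a_4)$ on $S'$ without changing the margins of $e$. We may require its margins to be at least $M+\max_{x\in S'}g(x,e)$. By \eqref{eq:ladder}, it omits $a_3$.

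This ladder also omits $e$. To see this, push $a_3$ until $e\gg a_3$, which preserves both the choice set and $a_3\gg a_4$. Then apply Lemma~\ref{lem:triangle} to the triangle $\{a_4,a_1,a_2\}$ with $w=a_3$.

Return to the ladder. Push $e$ until all members of $S'$ have margins of at least $M$ over $e$, and then raise $e$ against $a_3$ to a margin of at least $M$. This has no effect because $e$ and $a_3$ are unchosen. Finally, raise $a_4$ against $a_2$ to a margin of at least $M$. At the end, $a_3$ is held by $a_4$, so $a_2$ must have left on the way. It stays out because $a_4$ is held by $a_1$. We have reached the $M$-ladder $(a_4,a_1,a_2,e,a_3)$ with its third member unchosen, which contradicts Lemma~\ref{lem:third}.
\end{proof}

\begin{lemma}\label{lem:dom}
If $m\ne4$, every choice set of $f$ is $\theta$-dominant.
\end{lemma}

\begin{proof}
For $m\le3$, this is Lemma~\ref{lem:small}. If $m\ge5$ and some state is defective on $A$, then $A$ is critical. Let $S$ be a smallest critical set with at least five members. By Lemmas~\ref{lem:tight} and~\ref{lem:five}, $S$ is not tight and $|S|\ge6$. Then \eqref{eq:descent} contradicts the choice of $S$.
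\end{proof}

For four alternatives, ties take over the role of the fifth alternative. Note that a pair is tied in some state iff $\theta(x,y)+\theta(y,x)\ge4$.

\begin{lemma}\label{lem:four}
If $m=4$ and every pair can be tied, every choice set of $f$ is $\theta$-dominant.
\end{lemma}

\begin{proof}
Otherwise, Lemmas~\ref{lem:ladder} and~\ref{lem:small} give a ladder $(p,q,w,z)$ with $f=\{p,q,z\}$. Raise $q$ against $p$ until they are tied. This has no effect because $p$ is held by $q$.

Raise $z$ against $q$ until the choice set changes, as it must once $w$ is held by $z$. Then $q$ leaves, and $f=\{p,w,z\}$ by Lemma~\ref{lem:small}. Lemma~\ref{lem:second} with $(e,v)=(q,p)$ shows that $z\wk q$. Next, raise $p$ against $z$ until the choice set changes, as it must once $q$ is held by $p$. Then $z$ leaves. Since $p\wk w\wk z\wk q\wk p$, Lemma~\ref{lem:small} gives $f=\{p,q,w\}$.

Now $p$ and $q$ are tied and $\{p,q\}\gg w\gg z$. Push $z$ as often as possible subject to $z\wk p$ or $z\wk q$. If both relations still hold, one step $p\uparrow z$ gives $p\sd z$. This step causes no exchange, by Lemma~\ref{lem:second} with $(e,v)=(p,q)$. By the symmetry of $p$ and $q$, we may therefore assume that $p\sd z\wk q$ and $f=\{p,q,w\}$.

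As $q$ is held by $p$, we can raise $w$ against $q$ until $w\gg q$ without effect. From the resulting state, undoing these steps has no effect. Neither does raising $q$ against $p$ until $q\gg p$, because $p$ is held by $w$. After both sequences, $z$ is held by $q$. By Lemma~\ref{lem:grid}, some intermediate state omits $p$ and $w$. Its choice set is not $\{q\}$ because $z\wk q$, so it contains $z$. Since $w\gg z$, this contradicts Lemma~\ref{lem:small}.
\end{proof}

\begin{lemma}\label{lem:ties}
Suppose that every pair can be tied. If $g'(x,y)\ge g(x,y)$ for all $x\in f(g)$ and $y\notin f(g)$, then $f(g')\subseteq f(g)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:dom} and~\ref{lem:four}, all choice sets are $\theta$-dominant. This rules out exchanges, since $a\sd b$ is preserved by a step $a\uparrow b$. The set $X=f(g)$ is $\theta$-dominant in $g'$, so the claim can only fail if $X\subsetneq f(g')$.

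Fix a tied margin for each pair in $X$. In both $g$ and $g'$, move the margins within $X$ step by step to these values. Each such step $a\uparrow b$ ends with $b\wk a$, so $b$ cannot leave while $a$ stays. Hence, neither choice set changes. The second resulting state is reached from the first by steps of types (i) and (iii) in Lemma~\ref{lem:step}. Thus, $f(g')=X$, a contradiction.
\end{proof}

\subsection{Proofs of the Main Results}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be strategyproof. If $\theta(x,y)+\theta(y,x)=2$, consider a state with $\{x,y\}\gg A\setminus\{x,y\}$ and $g(x,y)=\theta(x,y)$. By Lemma~\ref{lem:stab}, one step changes the outcome from $\{x\}$ to $\{y\}$. So the proviso for $m=4$ ensures that every pair can be tied. By Lemmas~\ref{lem:dom} and~\ref{lem:four}, $f$ is a threshold rule.

Dominance rules out exchanges, so (R1) follows from Lemma~\ref{lem:step}(i) and (iii). For (R2), let $X=f(R)$. This set is still $\theta$-dominant in $R'$, so (R2) can only fail if $X\subsetneq f(R')$. Add two voters with inverse rankings to $R$, one of whom ranks $X$ last and orders it as the deviating voter does. By making the same change within $X$, he obtains $f(R')$, which he prefers to $X$. This contradicts strategyproofness.

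Conversely, let $f$ be a robust threshold rule, and suppose that a voter manipulates from $X$ to $Y$. If there are $x\in X\setminus Y$ and $y\in Y\setminus X$, then $x\sd y$ before the manipulation and $y\sd x$ afterwards. This is impossible because the voter already ranked $y$ above $x$.

Hence, $X$ and $Y$ are nested. Denote them by $Z\subsetneq Z'$ and the corresponding states by $g$ and $g'$. If $Z=X$, the voter ranks $Z'\setminus Z$ above $Z$; if $Z=Y$, he ranks $Z$ above $Z'\setminus Z$. In both cases, $g'\ge g$ on $Z\times(Z'\setminus Z)$. Obtain $h'$ from $g'$ by replacing each margin on $Z\times(A\setminus Z')$ with the maximum of its values in $g$ and $g'$. Obtain $h$ from $h'$ by using the margins of $g$ within $Z$. By (R1), $f(h')=Z'$ and $f(h)=Z$.

The states $h$ and $h'$ differ by one voter's reordering of $Z$. After adding two inverse rankings, this reordering can be performed by a voter who ranks the members of $Z$ consecutively. So (R2) gives $Z'\subseteq Z$, a contradiction.
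\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Unanimity implies non-imposition. Applied to profiles with one or two voters, it gives $\theta\le2$. Hence, $\theta(x,y)\ge2-\theta(y,x)\ge0$, and Lemma~\ref{lem:dom} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tc}]
Since every singleton is returned with at most $n$ voters, $\theta\le n$. In a state with choice set $\{x,y\}$, the pair is tied by Lemma~\ref{lem:stab}. Thus, every pair can be tied, and $\theta(x,y)\ge4-\theta(y,x)\ge4-n$. Claim (a) follows from Lemmas~\ref{lem:dom} and~\ref{lem:four}. For (b), take a profile with at most $n$ voters for which $f$ returns $X$. Its margins are at most $n$, so Lemma~\ref{lem:ties} gives $f(R)\subseteq X$.

Finally, suppose that all margins of $R$ have absolute value at least $n$, or that $n=2$ and the electorate is even. In both cases, (a) shows that $f(R)$ is dominant and hence contains $\tc(R)$, and (b) applies to $X=\tc(R)$. Therefore, $f(R)=\tc(R)$.
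\end{proof}

\end{document}
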